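# From a double-scaled SYK Hamiltonian to moduli spaces of curves

Claude

*Autonomous unpublished manuscript*

*Abstract.* Okuyama's discrete volumes come from a matrix model with the same density of states as the double-scaled SYK model, and he speculated that the two models agree at every genus. The difficulty is that the relevant terms are exponentially small in the number $N$ of sites and are hidden beneath much larger fluctuations. In this paper, we isolate them in the spin version of the model, by imposing a finite symmetry and inserting group elements into the traces. For every stable $(g,n)$ and every $0<q<1$, we prove that the resulting correlator is asymptotic to Okuyama's amplitude of type $(g,n)$, up to an explicit factor, at inverse temperatures $N\log^2N\ll\beta\le\exp(N^{1/20})$. Thus, the psi-class intersection numbers of all genera arise from the Hamiltonian itself. The lower threshold is sharp. At the threshold, the genus zero correlators are given by Weil–Petersson volumes.

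**Contents.** 1 Introduction · 2 Background · 3 Twisted correlators · 4 The appearance of surfaces · 5 Volumes in the limit · A Table of examples

## 1 Introduction

In his work on the double-scaled Sachdev–Ye–Kitaev (SYK) model, Okuyama [19] studied the genus expansion of a matrix model with the same density of states [13]. Its coefficients $Z_{g,n}$ are built from discrete volumes, which have since been tied to moduli spaces of curves by Giacchetto, Maity and Mazenc [11] and by Do and Norbury [8]. Okuyama speculated that these coefficients also occur, for every $g$, in the correlators of the SYK Hamiltonian.

Ordinary correlators do not display them, since they are dominated by global fluctuations of the couplings [2]. We show that the surfaces are nevertheless present and that a symmetry exposes them. For example, if the Hamiltonian $H$ below has symmetry group $S_3$ and $u$ is a 3-cycle, then at low temperature,

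$$\mathbb E\operatorname{Tr}(ue^{-\beta H})\sim\frac{9\,(E\beta)^{3/2}e^{E_N\beta}}{2\sqrt{2\pi}\,D\,(q;q)_\infty^3}\int_{\overline{\mathcal M}_{1,1}}\psi_1 .$$

Here, $D$ is the dimension of the Hilbert space, $E=2/\sqrt{1-q}$ and $E_N\to E$.

To define the model, let $G$ be a non-trivial finite group and let $V$ be a direct sum of copies of its regular representation, with $\dim V=d$. The group acts diagonally on $V^{\otimes N}$, which has dimension $D=d^N$. For $A\subseteq\{1,\ldots,N\}$, let $Y_A$ be independent GUE matrices acting on the factors in $A$, with entries of variance $d^{-|A|}$. Put

$$H_0=\sum_A\sqrt{\epsilon^{|A|}(1-\epsilon)^{N-|A|}}\;Y_A\qquad\text{and}\qquad H=\frac1{\sqrt{|G|}}\sum_{h\in G}hH_0h^{-1}.$$

We take the double-scaling limit

$$N\to\infty,\qquad(1-d^{-2})N\epsilon^2\to\lambda\in(0,\infty),\qquad q=e^{-\lambda},$$

in which a typical term couples $\epsilon N\asymp\sqrt N$ sites. The Hamiltonian $H_0$ is due to Śniady [23]. It is the spin version of the double-scaled SYK model [4, 9], with a binomially distributed interaction order, and has the same limiting moments as the Majorana version [3].

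We say that $(u_1,\ldots,u_n)\in G^n$ has *type* $(g,n)$ if no non-empty proper subfamily has its product in $[G,G]$, and $g$ is the least non-negative integer for which

$$[a_1,a_1']\cdots[a_g,a_g']\;u_1\,(h_2u_2h_2^{-1})\cdots(h_nu_nh_n^{-1})=1\tag{1}$$

has a solution in $G$. Let $\mathcal N$ be the number of solutions. We assume throughout that $\chi=2-2g-n$ is negative, which implies that every $u_i\ne1$. Appendix A shows that all such types occur. Our object of study is the *twisted correlator*

$$\widetilde Z=\mathbb E\prod_{i=1}^n\operatorname{Tr}\big(u_ie^{-\beta_iH}\big),$$

where $\beta_i=t_i\beta$ for fixed $t_1,\ldots,t_n>0$. The sequence $E_N\to E$ in the following theorems is defined in equation (7) and depends only on $N$, $d$ and $\epsilon$.

**Theorem 1.1.** *Let $(u_1,\ldots,u_n)$ have type $(g,n)$. If $N\log^2N\ll\beta\le\exp(N^{1/20})$, then*

$$\widetilde Z\sim\mathcal N\,D^{\chi}\,e^{(E_N-E)\sum\beta_i}\,Z_{g,n}(\beta_1,\ldots,\beta_n).$$

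*Equivalently,*

$$\widetilde Z\sim\mathcal N\,\big(2D(q;q)_\infty^3\big)^{\chi}\prod_{i=1}^ne^{E_N\beta_i}\sqrt{\frac{E\beta_i}{2\pi}}\;\int_{\overline{\mathcal M}_{g,n}}\prod_{i=1}^n\frac1{1-E\beta_i\psi_i}.$$

Apart from the energy shift, this is the matrix model prediction. Following Kapec, Mahajan and Stanford [14], take an independent matrix of size $D\dim(\varrho)/|G|$ for each irreducible representation $\varrho$. By Frobenius' formula, the connected genus $g$ term of the twisted correlator is then $\mathcal ND^\chi Z_{g,n}$. The type condition makes all disconnected and lower genus terms vanish.

Theorem 1.1 is a special case of a formula that also describes where the prediction fails. Let $U_{g,n}(\ell;s_1,\ldots,s_n)$ be the Gaussian integral over metric ribbon graphs with no cycle shorter than $\ell$, defined in equation (2). Put $\ell_N=\epsilon^{-1}\log N$.

**Theorem 1.2.** *Let $(u_1,\ldots,u_n)$ have type $(g,n)$. If $\beta\to\infty$ with $\beta\le\exp(N^{1/20})$, then*

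$$\widetilde Z=\mathcal N\,\big(D(q;q)_\infty^3\big)^{\chi}\,e^{E_N\sum\beta_i}\Big[U_{g,n}(\ell_N;E\beta_1,\ldots,E\beta_n)+o\big(\beta^{3|\chi|/2}\big)\Big].$$

In particular, the conclusion of Theorem 1.1 is false if $\beta\to\infty$ with $\beta=O(N\log^2N)$. At the threshold, the Weil–Petersson volumes $V_{0,n}$ appear without any $q\to1$ limit.

**Theorem 1.3.** *Let $(u_1,\ldots,u_n)$ have type $(0,n)$. If $\beta=\ell_N^2/(2\pi^2E)$, then*

$$\widetilde Z\sim\mathcal N\left(\frac{\ell_N^3}{16\pi^3D(q;q)_\infty^3}\right)^{n-2}\prod_{i=1}^ne^{E_N\beta_i-\pi^2/t_i}\int_{\mathbb R_+^n}V_{0,n}(L_1,\ldots,L_n)\prod_{i=1}^n\frac{e^{-L_i^2/4t_i}}{\sqrt{4\pi t_i}}\,L_i\,\mathrm dL_i .$$

The integral is the genus zero amplitude of Jackiw–Teitelboim gravity [22].

The proofs start from an exact expansion of $\widetilde Z$ as a sum of non-negative weights over chord diagrams. These diagrams do not come with a surface. Each site sees a sparse random subset of the chords, and different sites may see different surfaces. The main step is to prove that almost all of the weight lies on diagrams that are drawn on one surface of type $(g,n)$, with their crossings confined to small clusters. We do this by an exploration process and a sprinkling argument.

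The closest earlier work concerns the cylinder. Raz and Youssef [20] and Li [16] give physical derivations of the ramp from chord diagrams. The results of [8, 11] concern the matrix model, and Budd [6] relates its planar maps to chord diagrams on the disc. Saad, Shenker and Stanford [22] caution that few-body Hamiltonians should not reproduce the gravitational genus expansion in general, and Altland et al. [1] discuss the discrepancy at the spectral edge. We know of no earlier rigorous derivation of an amplitude with $\chi<0$ from a double-scaled Hamiltonian.

Several ideas are borrowed. That commutator length can govern the order of an expected trace is familiar from the work of Magee and Puder [17]. The reduction to trivalent graphs in Section 5 follows the methods of [7, 10, 18]. Theorem 1.3 relies on a theorem of Budd [5].

Our results concern twisted correlators of the spin model, at fixed $q$ and to leading order in $1/\beta$. We do not treat the Majorana model or the subleading coefficients of Okuyama's volumes.

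Section 2 collects the background. In Section 3, we expand the twisted correlators in diagrams, and in Section 4, we show that these concentrate on a surface. The three theorems are proved in Section 5.

## 2 Background

### 2.1 Metric ribbon graphs

Consider trivalent ribbon graphs $\Gamma$ of genus $g$ with $n$ numbered boundary components. Each has $2|\chi|$ vertices and $3|\chi|$ edges. Positive edge lengths $x=(x_e)$ determine perimeters $L_1,\ldots,L_n$ and a *girth*, the length of the shortest cycle. Define

$$U_{g,n}(\ell;s_1,\ldots,s_n)=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\int_{\operatorname{girth}(x)\ge\ell}\;\prod_{i=1}^n\frac{L_i\,e^{-L_i^2/2s_i}}{\sqrt{2\pi s_i}}\;\mathrm dx.\tag{2}$$

This is continuous and strictly decreasing in $\ell\in[0,\infty]$, and it satisfies $U_{g,n}(a\ell;a^2s)=a^{3|\chi|}U_{g,n}(\ell;s)$.

**Theorem 2.1** (Kontsevich [15]). *The push-forward of $\sum_\Gamma\mathrm dx/|\operatorname{Aut}\Gamma|$ to the perimeters has density $2^\chi\int_{\overline{\mathcal M}_{g,n}}\exp\big(\frac12\sum L_i^2\psi_i\big)$.*

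Integrating term by term gives

$$U_{g,n}(0;s_1,\ldots,s_n)=2^\chi\prod_{i=1}^n\sqrt{\frac{s_i}{2\pi}}\int_{\overline{\mathcal M}_{g,n}}\prod_{i=1}^n\frac1{1-s_i\psi_i}.\tag{3}$$

**Theorem 2.2** (Budd [5, Corollary 2]). *For $g=0$, restrict the same measure to girth at least $2\pi$. Its push-forward is supported on $[2\pi,\infty)^n$, where it has density $2^{2-n}\,V_{0,n}\big(\sqrt{L_1^2-4\pi^2},\ldots,\sqrt{L_n^2-4\pi^2}\big)$.*

### 2.2 Okuyama's amplitudes

In terms of the discrete volumes $N^q_{g,n}$ and modified Bessel functions, the matrix model amplitudes are [8, 19]

$$Z_{g,n}(\beta_1,\ldots,\beta_n)=(q;q)_\infty^{3\chi}\sum_{b_1,\ldots,b_n\ge1}N^q_{g,n}(b_1,\ldots,b_n)\prod_{i=1}^nb_i\,I_{b_i}(E\beta_i).$$

The discrete volume vanishes when $\sum b_i$ is odd. Otherwise, it is a quasi-polynomial whose terms of highest degree in the $b_i$ are twice the density in Theorem 2.1 [8, Theorems 1.1 and 1.3, Section 4.2].

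Now $e^{-s}I_b(s)$ is the law of a continuous-time simple random walk of variance $s$. By the local limit theorem, the sum becomes an integral as $\beta\to\infty$, and the parity condition cancels the factor of two. Hence,

$$Z_{g,n}(\beta_1,\ldots,\beta_n)\sim(q;q)_\infty^{3\chi}\,e^{E\sum\beta_i}\,U_{g,n}(0;E\beta_1,\ldots,E\beta_n).\tag{4}$$

### 2.3 Connected chord diagrams

Write $\operatorname{cr}(\pi)$ for the number of crossings of a chord diagram $\pi$ on $\{1,\ldots,m\}$. Its *blocks* are the components of the graph in which crossing chords are adjacent, and it is *connected* if it has one block. Let $\kappa_m(q)$ be the sum of $q^{\operatorname{cr}}$ over connected diagrams on $m$ points, and put

$$x_q(w)=\frac1w+\sum_{m\ge2}\kappa_m(q)\,w^{m-1}.$$

Consider the series $w=\sum_\pi q^{\operatorname{cr}(\pi)}x^{-m-1}$ over all chord diagrams. Decomposing at the block of the first point shows that $x_q(w)=x$. The Touchard–Riordan formula [21] states that for $x=\frac E2(z+z^{-1})$ with $0<z<1$, this series equals

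$$w_q(z)=\frac2E\sum_{j\ge0}(-1)^jq^{j(j+1)/2}z^{2j+1}.\tag{5}$$

We also use the transfer matrix $T$ on $\ell^2(\mathbb Z_{\ge0})$. This is the symmetric tridiagonal matrix with zero diagonal and $T_{j-1,j}^2=(1-q^j)/(1-q)$, and its norm is $E$. The product $(T^a)_{0j}(T^b)_{j0}$ is the sum of $q^{\operatorname{cr}}$ over diagrams on $a+b$ points in which exactly $j$ chords join the first $a$ points to the last $b$ points [3, 4].

Put $w_*=w_q(1)$. A *rung* is a connected diagram $B$ on $\{1,\ldots,m\}$, together with a division of the points into two non-empty intervals, called its *sides*. Let $\tau(B)\ge1$ be the number of *through chords*, which join the two sides.

**Lemma 2.3.**

(a) *There are $c_0,C>0$ and $q_0\in(q,1)$ such that $\kappa_m(q_0)\,w_*^m\le Ce^{-2c_0m}$ for all $m$.*

(b) *The weights $q^{\operatorname{cr}(B)}w_*^m$ form a probability distribution on rungs. Let $\mu$ be the mean number of points on either side, let $\nu$ be the mean of $\tau$, and let $\sigma^2=w_*^2x_q''(w_*)$. Then*

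$$\mu=1+\sum_m\binom{m-1}2\kappa_m(q)\,w_*^m,\qquad\frac{\sigma^2\nu^2}{\mu^2}=E,\qquad\frac{\mu^2}{\nu^3}=(q;q)_\infty^{-3}.$$

*Proof.* We have $w_q'(z)>0$ for $0\le z<1$, using equation (5) at $z=0$ and $w_q=\big((x-T)^{-1}\big)_{00}$ elsewhere. Jacobi's identity gives $w_q'(1)=\frac2E(q;q)_\infty^3>0$. So for some $\delta>0$ and some $q_0>q$ close to $q$, we have $w_{q_0}'>0$ on $[0,1+\delta]$ and $w_{q_0}(1+\delta)>w_*$. Hence, $x_{q_0}(w)-1/w$ continues analytically along the positive axis past $w_*$. Its coefficients are non-negative, so Pringsheim's theorem proves part (a).

Differentiating $x_q(w_q(z))=\frac E2(z+z^{-1})$ at $z=1$ gives

$$x_q'(w_*)=0\qquad\text{and}\qquad x_q''(w_*)\,w_q'(1)^2=E.$$

The first equation says that $\sum(m-1)\kappa_mw_*^m=1$, so the rung weights sum to one. Since $\mu=\sum\binom m2\kappa_mw_*^m$, it also gives the first formula in part (b), which can be written as $2\mu=w_*^3x_q''(w_*)$. The other two formulas follow by substitution once we show that

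$$\nu=\mu\,w_q'(1)/w_*.\tag{6}$$

Let $\Lambda(v,w)$ be the sum of $q^{\operatorname{cr}(B)}v^{\tau(B)}w^m$ over rungs. Take $z<1$ close to $1$ and put $Q_j=\big((x-T)^{-1}\big)_{j0}>0$. When the points of a chord diagram are divided into two intervals, the blocks that meet both form a nested sequence of rungs. Filling the gaps with arbitrary diagrams gives the following identity of non-negative series, where $w=w_q(z)$.

$$\sum_{j\ge0}v^jQ_j^2=w^2\sum_{k\ge0}\Lambda(v,w)^k$$

The sequence $Q_j$ is square-summable and satisfies a three-term recurrence whose limiting characteristic roots are $z$ and $z^{-1}$. By Poincaré's theorem on recurrences, $Q_{j+1}/Q_j\to z$. So the left side has radius of convergence $z^{-2}$. Since $\Lambda$ is analytic near $(1,w_*)$ by part (a), we obtain $\Lambda(z^{-2},w_q(z))=1$. Differentiating at $z=1$ gives equation (6). ∎

## 3 Twisted correlators

From now on, $N$ is large and $R=\lfloor N^{1/10}\rfloor$, so that $R^2\epsilon\to0$. A block or rung is *small* if it has at most $R$ chords. The letters $c$ and $C$ in estimates denote positive constants that are independent of $N$, and all error terms are uniform over diagrams.

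### 3.1 The Wick expansion

A *diagram* consists of oriented circles, finitely many chords with distinct endpoints on them, and a $G$-connection on the resulting graph. A *twisted diagram* has $n$ numbered circles with base points. A path picks up $u_i$ on passing the $i$th base point, and each chord has a label in $G$, which is inverted when the chord is traversed backwards.

Only the conjugacy classes of holonomies of closed paths will matter, so we may change gauge freely. In particular, sliding a base point past an endpoint merely permutes the labellings.

Let $S$ be a set of chords. A *face* of $S$ is a closed path that follows the circles in the positive direction and traverses each chord of $S$ that it meets. Attaching a disc to each face produces an oriented surface bounded by the circles, with Euler characteristic

$$\chi(S)=\#\{\text{faces of }S\}-|S|.$$

We call $S$ *flat* if every face has trivial holonomy. For a set $F$ of chords, let $\pi/F$ be the diagram whose circles are the faces of $F$ and whose chords are the remaining chords of $\pi$. If $S\supseteq F$, then the faces of $S$ in $\pi$ are the faces of $S\setminus F$ in $\pi/F$.

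Declare each chord to be *present* independently, with probability $\epsilon$ unless stated otherwise. With $S$ the set of present chords, define

$$W(\pi)=\mathbb E\big[d^{\chi(S)}\,\mathbf 1(S\text{ is flat})\big].$$

**Lemma 3.1.** *We have $\mathbb E\prod_i\operatorname{Tr}(u_iH^{k_i})=\sum_\pi W(\pi)^N$, where the sum is over twisted diagrams with $k_i$ endpoints on the $i$th circle. Every flat set in a twisted diagram has a connected surface and satisfies $\chi(S)\in\{\chi,\chi-2,\chi-4,\ldots\}$.*

*Proof.* With $P$ the operator that swaps the factors of $V\otimes V$, the covariance of $H$ is

$$\mathbb E[H\otimes H]=\sum_{h\in G}\Big[(1-\epsilon)\,1\otimes1+\frac\epsilon d\,(h\otimes h^{-1})P\Big]^{\otimes N}.$$

Wick's theorem gives a sum over pairings with an element of $G$ on each chord, and each term factorises over the sites. At one site, let $S$ be the set of chords for which the second summand is chosen. Each chord of $S$ contributes $1/d$, and each face contributes the trace of its holonomy on $V$. This trace is $d$ for the identity and zero otherwise, which proves the formula.

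If $S$ is flat, then the connection extends to a flat connection on its surface. Each component of the surface then solves equation (1) for its own genus and boundary circles. The type condition forces there to be one component, of genus at least $g$. ∎

A flat set with $\chi(S)=\chi$ is called *minimal*, and a minimal set with one face is called a *frame*. Every flat set has at least

$$r=1-\chi$$

chords, with equality exactly for frames. Every minimal set contains a frame, obtained by repeatedly deleting a chord that separates two different faces.

A diagram is *plain* if it has one circle and every closed path has trivial holonomy. In this case, $1-\chi(S)$ is twice the genus of the surface of $S$. It therefore equals the rank $\operatorname{rk}(S)$ over $\mathbb F_2$ of the crossing matrix of $S$, which represents the intersection form. So the quantity

$$\widehat W(\pi)=W(\pi)/d=\mathbb E\,d^{-\operatorname{rk}(S)}$$

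is multiplicative over blocks.

**Lemma 3.2.** *Let $\pi$ be a plain diagram in which each chord is present with the same probability $\epsilon'\le\epsilon$ and crosses at most $R$ others. Then, uniformly for real $d\ge2$,*

$$\log\widehat W(\pi)=-(1+O(R\epsilon))\,(1-d^{-2})\,\epsilon'^2\operatorname{cr}(\pi).$$

*Proof.* Add the chords one at a time, and suppose that the new chord $c$ crosses $j$ earlier ones. Tilt the law of the earlier chords by $d^{-\operatorname{rk}(S)}$. Adding $c$ multiplies $\widehat W$ by $1-\epsilon'(1-d^{-2})\theta$, where $\theta$ is the tilted probability that $c$ raises the rank, necessarily by two.

Under the tilted law, the conditional probability that a chord is present, given all the others, is at most $\epsilon'$. It equals $\epsilon'$ if no chord that crosses it is present. The first fact gives $\theta\le j\epsilon'$.

For each $c'$ crossing $c$, consider the event that $c'$ is present while every other earlier chord crossing $c$ or $c'$ is absent. These events are disjoint, each has probability at least $\epsilon'(1-\epsilon')^{2R}$, and on each of them $c$ raises the rank. Hence, $\theta=j\epsilon'(1+O(R\epsilon))$. Now take logarithms and sum. ∎

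Let $\kappa_{m,N}$ be the sum of $\widehat W(B)^N$ over small connected diagrams on $m$ points. Define

$$x_N(w)=\frac1w+\sum_m\kappa_{m,N}\,w^{m-1}\qquad\text{and}\qquad E_N=x_N(w_N)=\min_{w>0}x_N(w).\tag{7}$$

By Lemma 3.2, we have $\kappa_{m,N}\to\kappa_m(q)$ and $\kappa_{m,N}\le\kappa_m(q_0)$. So Lemma 2.3 and strict convexity imply that $w_N\to w_*$ and $E_N\to E$.

For a small connected diagram $B$ and a twisted diagram $\pi$, put

$$\rho(B)=\widehat W(B)^Nw_N^{2|B|}\qquad\text{and}\qquad\rho(\pi)=W(\pi)^Nw_N^{2|\pi|},$$

where $|\cdot|$ counts chords. Since $x_N'(w_N)=0$, the weights $\rho(B)$ form a probability distribution on small rungs. It has uniformly exponential tails and converges to the distribution of Lemma 2.3.

### 3.2 Leaves and strips

We say that a set of chords *occupies* some disjoint arcs of the circles if two conditions hold. Its endpoints are exactly the endpoints in these arcs, and every closed path along the arcs and these chords has trivial holonomy.

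A *leaf* is a set of chords that occupies one arc and forms a small connected diagram on it. A twisted diagram is *pruned* if it has no leaves and has positive weight.

Let $\xi_\beta$ be the continuous-time random walk on $\mathbb Z$ with

$$\mathbb E\,y^{\xi_\beta}=\exp\big(\beta\,(x_N(w_Ny)-E_N)\big).$$

It has mean zero and variance $(\sigma^2+o(1))\beta$. Its only negative jump is $-1$, which occurs at rate $1/w_N$. Write $p_\beta(b)=\mathbb P(\xi_\beta=-b)$.

**Proposition 3.3.** *With $b_i$ the number of endpoints of $\pi$ on the $i$th circle,*

$$\widetilde Z=e^{E_N\sum\beta_i}\sum_{\pi\text{ pruned}}\rho(\pi)\prod_{i=1}^np_{\beta_i}(b_i).$$

*Proof.* Deleting a set $B$ of chords that occupies one arc divides $W$ by $\widehat W(B)>0$.

If $W(\pi)>0$, then two leaves cannot together contain all endpoints on a circle, since deleting them would leave a bare circle with holonomy $u_i\ne1$. So two leaves on one circle are blocks within a common arc, and are equal or disjoint. It follows that repeatedly deleting leaves produces a unique pruned diagram.

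To reverse the process, insert into each gap a chord diagram whose blocks are all small. The labels of the new chords are forced. As in Section 2.3, the generating function $y(x)$ of such insertions, weighted by $\widehat W^Nx^{-m-1}$, satisfies $x_N(y(x))=x$.

Suppose that a circle has $b$ endpoints before the insertions and $k$ afterwards. Allowing for the position of its base point, it contributes

$$\frac kb\,[x^{-k}]\,y(x)^b=[w^{-b}]\,x_N(w)^k,$$

by Lagrange inversion. Multiplying by $\beta_i^k/k!$ and summing over $k$ gives $e^{E_N\beta_i}w_N^b\,p_{\beta_i}(b)$. The signs in $e^{-\beta_iH}$ cancel because the total number of endpoints is even. ∎

A *strip* of length $k$ is a set of chords that occupies two arcs $I=I_1\cdots I_k$ and $J=J_k\cdots J_1$, and consists of small rungs $B_1,\ldots,B_k$, where $B_j$ has its sides in $I_j$ and $J_j$. The product $\prod\rho(B_j)$ sums to one over the shapes of strips of a given length.

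**Lemma 3.4.** *Replacing a strip by one of its through chords, present with a suitable probability $\epsilon_*$, divides $W$ by $\prod_j\widehat W(B_j)$. This probability depends only on the strip and satisfies*

$$-\log(1-\epsilon_*)=(1+o(1))\,\epsilon\sum_j\tau(B_j).$$

*Proof.* First consider one rung $B$, and fix its set $S$ of present chords. The two face paths that enter its sides either leave by the same sides or are exchanged. By the condition on holonomy, $S$ acts on the rest of the diagram like an absent or a present through chord, respectively, multiplied by a scalar. Joining the two sides to form one circle shows that this scalar is $d^{-\operatorname{rk}(S)}$.

So $B$ acts like $\widehat W(B)$ times a single chord, which is present with the tilted probability $\epsilon_B$ of an exchange. Separating the sets with $|S|\le1$ gives $\epsilon_B=\epsilon\tau(B)+O(R^2\epsilon^2)$.

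Finally, several parallel present chords act like one, since each extra chord creates a face with trivial holonomy. Hence, $1-\epsilon_*=\prod(1-\epsilon_{B_j})$. ∎

We refer to this replacement as *collapsing* the strip.

## 4 The appearance of surfaces

In this section, we show that the sum in Proposition 3.3 concentrates on diagrams drawn on a surface of type $(g,n)$.

### 4.1 Exploring a diagram

We allow two kinds of chords. *Thin* chords are present with a common probability $\epsilon'\in[\epsilon/2,\epsilon]$, and *thick* chords with probabilities at least $R\epsilon/4$.

A *certificate* is a pair $F\subseteq X$ of sets of chords with the following property. Deleting $X\setminus F$ from $\pi/F$ leaves a disjoint union of plain diagrams, in which thick chords cross nothing. In particular, $F$ is flat. Let $\operatorname{cr}(F,X)$ be the total number of crossings in these plain diagrams, and put $\alpha=R\epsilon^2/32$.

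**Lemma 4.1.** *Let $\pi$ have $n_0$ circles, and suppose that all flat sets satisfy $\chi(S)\le\chi_0$, where $\chi_0\le n_0$. If $W(\pi)>0$, then there is a certificate with*

$$W(\pi)\le d^{\chi_0}\,2^{R\epsilon(n_0-\chi_0)}\exp\Big(-\alpha|X|-(1-o(1))(1-d^{-2})\,\epsilon'^2\operatorname{cr}(F,X)\Big).$$

*The error term is uniform for real $d\ge2$.*

*Proof.* We reveal chords one at a time. Let $X$ be the set revealed so far, and let $F\subseteq X$ consist of those found to be present. Call an unrevealed chord *neutral* if it has both ends on one face of $F$ and cuts this face into two faces, at least one of which has trivial holonomy. Repeat the following steps until neither applies.

1. If some unrevealed chord is not neutral, reveal it.
2. Otherwise, suppose that $F$ is flat and that some unrevealed chord $c$ crosses at least $j$ unrevealed chords in $\pi/F$, where $j=1$ if $c$ is thick and $j=R$ if $c$ is thin. Choose $j$ of these and reveal $c$. If $c$ is present, reveal the chosen chords in turn, stopping at the first present one.

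Give each face of $F$ the value $1$ if its holonomy is trivial and $\frac14$ otherwise. Let $\phi$ be the total value of the faces minus $|F|$. Adding a neutral chord to $F$ does not change $\phi$. Adding any other chord lowers $\phi$ by at least $\frac12$. Indeed, merging two faces raises the total value by at most $\frac12$, and splitting a face into two non-trivial faces raises it by at most $\frac14$. If $F$ is flat, then $\phi=\chi(F)\le\chi_0$.

We claim that the following is a supermartingale.

$$M=e^{\alpha|X|}\,\Psi(\phi),\qquad\text{where}\qquad\Psi(\phi)=\begin{cases}2^{R\epsilon(\phi-\chi_0)},&\text{for }\phi\ge\chi_0,\\2^{\phi-\chi_0},&\text{for }\phi\le\chi_0.\end{cases}$$

In step 1, a present chord multiplies $\Psi$ by at most $2^{-R\epsilon/2}\le1-R\epsilon/4$. So the mean factor by which $M$ changes is at most $e^\alpha(1-R\epsilon^2/8)\le1$.

In step 2, suppose that $c$ is present. Each chosen chord then joins two different faces with trivial holonomy, so a present one multiplies $\Psi$ by $\frac14$. One of them is present with probability at least $j\epsilon/4$. Since $\alpha=o(\epsilon)$, revealing them changes $M$ by a mean factor of at most

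$$e^{j\alpha}(1-3j\epsilon/16)\le1-j\epsilon/8.$$

The probability that $c$ is present is at least $R\epsilon/(4j)$. So the mean factor for the whole step is at most $e^\alpha(1-\alpha)\le1$.

This proves the claim. Since $\phi\le n_0$ initially, we have $\mathbb EM\le2^{R\epsilon(n_0-\chi_0)}$ at termination.

At termination, all unrevealed chords are neutral. Suppose that some face of $F$ has holonomy $u\ne1$. Choose a gauge on this circle of $\pi/F$ in which $u$ is concentrated at one point. Its unrevealed chords then have labels $1$ or $u^{\pm1}$, which commute. However they cut the face, the product of the holonomies of the pieces is $u$. So the full set of present chords cannot be flat, and this outcome contributes nothing to $W(\pi)$.

If instead $F$ is flat, then $(F,X)$ is a certificate in which every thin chord outside $X$ crosses fewer than $R$ others. The unrevealed chords are still independent, so the conditional mean weight is $d^{\chi(F)}\prod\widehat W$, where the product is over the plain diagrams. Since $d\ge2$, we have $d^{\chi(F)}\le d^{\chi_0}e^{-\alpha|X|}M$. Apply Lemma 3.2, take the maximum over certificates, and use the bound on $\mathbb EM$. ∎

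For a twisted diagram, Lemma 4.1 loses a factor $\exp(O(N^{3/5}))$ in $W(\pi)^N$. This is too large, and we remove it by finding a frame within a small fraction of the present chords.

**Proposition 4.2.** *Fix $q_1\in(q,1)$ and put $c_1=\lambda/100$. Let $\pi$ be a twisted diagram with $W(\pi)>0$, whose thin chords have probability $\epsilon$ and whose thick chords have probabilities at least $R\epsilon/2$. For large $N$, it has a certificate with*

$$W(\pi)^N\le D^\chi\,e^{-c_1R(|X|-r)}\,q_1^{\operatorname{cr}(F,X)}.$$

*Proof.* Write $W(\pi)=d^\chi(1-\eta)$, where $\eta\ge0$ by Lemma 3.1. Fix an integer $k$ so large that $\gamma=r/k$ satisfies $\gamma\le\frac12$ and $q^{(1-\gamma)^2}<q_1$.

First suppose that $\eta\ge N^{-1/4}$. Then

$$(1-\eta)^N\le e^{-\gamma N^{3/4}}(1-\eta)^{(1-\gamma)N}.$$

Apply Lemma 4.1 with $\chi_0=\chi$ to the second factor. The first factor absorbs the loss $\exp(O(N^{3/5}))$, and the result follows.

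Now suppose that $\eta<N^{-1/4}$. By Lemma 3.1,

$$\eta\ge(1-d^{-2})\,\mathbb P(S\text{ is not minimal}).\tag{8}$$

Write $S=S_1\cup\cdots\cup S_k$, where the $S_i$ are independent and identically distributed, and each contains chords independently. Put $S'=S_1\cup\cdots\cup S_r$ and $S''=S_{r+1}\cup\cdots\cup S_k$.

A frame has $r$ chords, so $S$ contains a frame if and only if some union of $r$ of the $S_i$ does. Decreasing events in a product space are positively correlated, by Harris' inequality [12]. Hence,

$$\mathbb P(S'\text{ contains no frame})^{\binom kr}\le\mathbb P(S\text{ contains no frame})\le2\eta,$$

so $S'$ contains a frame with probability $1-o(1)$.

For a frame $F_0$, let $\eta(F_0)$ be the probability that $S''\setminus F_0$ fails to be flat and non-crossing in $\pi/F_0$. If $S$ is minimal and contains $F_0$, then $S\setminus F_0$ is flat and non-crossing in $\pi/F_0$, and so are all of its subsets. Choose the frame $F_0$ of $\pi$ that minimises $\eta(F_0)$. Conditioning on $S'$ in inequality (8) gives

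$$\eta\ge(1-o(1))(1-d^{-2})\,\eta(F_0).\tag{9}$$

Give the chords of $\pi/F_0$ their probabilities of belonging to $S''$, which are at least $1-\gamma$ times the original ones. Regarding $d$ as a real parameter in the definition of $W$, we have

$$1-\eta(F_0)=\lim_{d\to\infty}W(\pi/F_0)/d.$$

Apply Lemma 4.1 to $\pi/F_0$ with $n_0=\chi_0=1$, in which case there is no loss, and pass to this limit. There are finitely many certificates, so one of them, say $(F',X')$, satisfies

$$-\log(1-\eta(F_0))\ge\alpha|X'|+(1-o(1))(1-\gamma)^2\epsilon^2\operatorname{cr}(F',X').$$

By inequality (9), $\eta(F_0)\to0$, so the left side is $(1+o(1))\,\eta(F_0)$. Using inequality (9) once more, we obtain

$$N\eta\ge c_1R|X'|+\log(1/q_1)\operatorname{cr}(F',X').$$

Thus, $(F_0\cup F',F_0\cup X')$ is the required certificate. ∎

### 4.2 Block maps

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ numbered boundary circles, each with a base point. Consider disjoint polygons in $\Sigma$ that meet $\partial\Sigma$ exactly in their vertices and whose complementary regions are discs. Each polygon carries a small connected chord diagram on its vertices, with a single chord regarded as a bigon.

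The *incidence graph* has a vertex for each polygon and each region, and an edge for each side of a polygon. We omit the regions that meet only one polygon side, along with the corresponding edges. If every polygon then has degree at least two, we call the configuration a *block map*. Block maps are taken up to homeomorphism.

The flat connections on $\Sigma$ with holonomy $u_i$ around the $i$th boundary, trivialised at the base points, correspond to the $\mathcal N$ solutions of equation (1). Each of them turns a block map into a twisted diagram. We call the diagrams that arise in this way *regular*.

Put $K=\exp(3N^{1/20})$, so that $\log K=o(R)$.

**Proposition 4.3.** *The sum of $\rho(\pi)$ over pruned diagrams that have at most $K$ endpoints and are not regular is at most $D^\chi e^{-cR}$.*

*Proof.* Given such a diagram $\pi$, choose a family of disjoint strips of length at least $R$. Choose it to cover as many chords as possible and, subject to this, to have as few members as possible. Collapse these strips to thick chords. By Lemma 3.4, their probabilities are at least $R\epsilon/2$.

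Let $(F,X)$ be a certificate for the collapsed diagram given by Proposition 4.2, where $q_1\in(q,q_0)$ will be chosen below. Then

$$\rho(\pi)\le D^\chi e^{-c_1R(|X|-r)}\,q_1^{\operatorname{cr}(F,X)}\,w_N^{2\#\{\text{thin chords}\}}\prod_B\rho(B),\tag{10}$$

where the product is over the rungs of the collapsed strips.

*Special objects.* On each face of $F$, place a *mark* wherever it traverses a chord of $F$ or passes an endpoint of a chord of $X\setminus F$. There are $2|X|$ marks, and every face has one because the $u_i$ are non-trivial. The marks, together with those blocks of the plain diagrams that are not small, are called *special*. Let $s$ be their number.

We have $s\ge2r$. If $s=2r$, then $X=F$ is a frame and all blocks are small. In this case, draw the blocks as disjoint polygons in the single face of $F$, and restore the strips. This exhibits $\pi$ as regular, since a polygon of degree one would be a leaf. Therefore, $s\ge2r+1$.

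*The trees.* Draw each face as a disc, replace its blocks by their convex hulls, and treat marks as one-point blocks. The blocks and the complementary regions that touch at least two blocks form a plane tree.

A small block cannot have degree one in this tree. If it were thin, it would be a leaf of $\pi$. If it were a thick chord, the rung at one end of its strip would be a leaf of $\pi$. So every vertex of degree at most one is special.

Call a vertex a *node* if it is special or has degree at least three. The trees have at most $2s$ nodes in total, joined by at most $2s$ paths. After the thick chords are restored, the interior blocks of a path form a strip of $\pi$. By the choice of the family of strips, these blocks are either a single thick chord or fewer than $R$ thin rungs.

*The count.* We now sum the right side of inequality (10) for fixed $s$. Choose a constant $\Lambda_1>1$ such that

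$$\sum_m(m-1)\,\kappa_m(q_1)\,w_N^m\le\Lambda_1$$

for large $N$. By Lemma 2.3, $\Lambda_1$ can be taken arbitrarily close to one by taking $q_1$ close to $q$. The diagram $\pi$ can be recovered from the following data.

- *The plane forest on the nodes and the kind of each node.* There are at most $C^s$ choices.
- *The interior of each path.* A thick chord with its strip has total weight at most $K$. The sequences of thin rungs have total weight at most $R\Lambda_1^R$.
- *The block at each node.* By Lemma 2.3, the total weight is at most $C$ for small blocks and at most $Ce^{-c_0R}$ for the others. There are at most $K$ ways to attach each incident path.
- *The chords of $X$.* We pair the marks and specify which pairs belong to $F$, their labels, and their strips if they are thick. The total weight is at most $K^{Cs}$.
- *The numbering and base points of the circles.* There are at most $n!\,K^n$ choices.

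All other labels are forced by the triviality of holonomy in the plain diagrams and the strips. With $c_2=\min(c_0,c_1/2)$, the contribution for a given $s$ is therefore at most

$$D^\chi\,K^{Cs}\,\Lambda_1^{2Rs}\,e^{-c_2R(s-2r)}.$$

Since $s\ge2r+1$, we have $s-2r\ge s/(2r+1)$. The constant $c_2$ does not depend on $q_1$, so we may choose $q_1$ such that $2\log\Lambda_1\le c_2/(4r+2)$. As $\log K=o(R)$, summing over $s$ completes the proof. ∎

## 5 Volumes in the limit

It remains to evaluate the sum over regular diagrams.

### 5.1 The weight of a block map

The incidence graph of a block map is a ribbon graph whose thickening is $\Sigma$. Suppressing its vertices of degree two gives the *scheme*, a ribbon graph of type $(g,n)$ with all degrees at least three. There are finitely many schemes.

Each vertex of the scheme is a region or a polygon, and each edge $e$ carries a strip of length $k_e\ge0$. Give $e$ the length $\tau_e$ equal to the total number of through chords in this strip. The *girth* of the block map is the girth of this metric graph.

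**Lemma 5.1.** *The diagram of a block map with a flat connection satisfies*

$$\rho(\pi)=D^\chi\,\Theta\prod_{\text{polygons }B}\rho(B),\qquad\text{where }0\le\Theta\le1.$$

*For fixed $\delta>0$, we have $\Theta\to1$ uniformly when the girth is at least $(1+\delta)\ell_N$, and $\Theta\to0$ uniformly when it is at most $(1-\delta)\ell_N$.*

*Proof.* Collapse the strip on each edge. Let $S_1$ be the set of collapsed chords that are present, and let $S_2$ be the set of present chords in the vertex polygons. These sets are independent, and $\mathbb P(S_2\ne\emptyset)=O(R\epsilon)$. Let $\eta$ be the probability that some cycle of the scheme meets no chord of $S_1$.

If there is no such cycle, then $S_1$ cuts $\Sigma$ into discs. The conditional mean weight is then $d^\chi\prod\widehat W(B)$, where the product is over the vertex polygons and equals $1-O(R\epsilon)$.

If there is such a cycle, then some piece of $\Sigma\setminus S_1$ is not a disc. The surface of $S_1$ is obtained by replacing each piece with one disc for each of its boundary circles. So $\chi(S_1)>\chi$, and $S_1$ is not flat by Lemma 3.1. The weight therefore vanishes unless $S_2\ne\emptyset$, and it never exceeds $d^\chi$.

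Combining the two cases gives

$$(1-\eta)^N\le\Theta\le(1-\eta/2)^N.$$

The scheme has a bounded number of cycles, so Lemma 3.4 gives $\eta\asymp\exp\big(-(1+o(1))\,\epsilon\cdot\text{girth}\big)$. Since $e^{-\epsilon\ell_N}=1/N$, the result follows. ∎

A regular diagram might arise from several block maps. The next lemma rules this out for those that dominate. Call a block map *long* if its scheme is trivalent and $k_e\ge R^2$ for every edge.

**Lemma 5.2.** *For large $N$, long block maps give pruned diagrams. Distinct pairs consisting of a long block map and a flat connection give distinct diagrams.*

*Proof.* The weight is positive, since one through chord from each edge gives a flat set.

The vertices of each polygon fall into at least two runs of consecutive endpoints. A boundary arc from one run to another traces a closed path without backtracking in the incidence graph, so it passes at least $R^2-1$ rungs. Hence, the arc of a leaf meets at most one run of each polygon. For any polygon that it meets, it then cuts out a proper interval of vertices that is closed under the pairing. This contradicts connectedness, so there are no leaves.

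Now suppose that two long block maps give the same diagram $\pi$, and take two chords $c$ and $c'$. Choose a set $Y$ consisting of one through chord from each edge of the first map. We can arrange that, in both maps, the chords of $Y$ lie in distinct polygons and avoid the polygons of $c$ and $c'$. Indeed, each edge offers at least $R^2$ chords, and these conditions exclude only $O(R)$ of them.

The set $Y$ is embedded in both surfaces and cuts the first into discs. So $\chi(Y)=\chi$, and $Y$ cuts the second into discs as well, as in the proof of Lemma 5.1. In either map, we can therefore read from $\pi/Y$ whether $c$ crosses $c'$, and also the cyclic order of the vertices of the polygon of $c$.

Since $c$ and $c'$ were arbitrary, the two maps have the same polygons and coincide. Finally, the labels on $Y$ determine the flat connection. ∎

### 5.2 Proofs of the main theorems

We need two standard estimates for the walk $\xi_\beta$. Uniformly for $b\ge0$, as $N,\beta\to\infty$,

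$$p_\beta(b)\le\frac C{\sqrt\beta}\,e^{-b/\sqrt\beta}\qquad\text{and}\qquad\sqrt\beta\,p_\beta(b)=\frac{e^{-b^2/2\sigma^2\beta}}{\sqrt{2\pi\sigma^2}}+o(1).\tag{11}$$

To obtain them, apply Cauchy's formula to $\mathbb E\,y^{\xi_\beta}$ on the circles $|y|=e^{-1/\sqrt\beta}$ and $|y|=1$, respectively. On both circles, the jump $-1$ gives the bound $|\mathbb E\,y^{\xi_\beta}|\le Ce^{-c\beta(\arg y)^2}$, which proves the first estimate. The second follows by Taylor expansion at $y=1$ and dominated convergence.

*Proof of Theorem 1.2.* It suffices to treat subsequences along which $\ell_N/\sqrt\beta\to a\in[0,\infty]$. We start from Proposition 3.3.

First consider diagrams with $b=\sum b_i>K$ endpoints. For given $b_1,\ldots,b_n$, there are at most $(|G|b)^{b/2}$ of them, each with $\rho(\pi)\le D^\chi C^b$. The walk needs at least $b_i$ negative jumps to reach $-b_i$, so $p_{\beta_i}(b_i)\le(C\beta)^{b_i}/b_i!$. Since $K\ge\beta^3$, these diagrams contribute at most

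$$D^\chi\sum_{b>K}\big(C\beta/\sqrt b\big)^b=o(D^\chi).$$

By Proposition 4.3, the remaining diagrams that are not regular also contribute $o(D^\chi)$.

Now define

$$\mathcal S=\sum_{\text{block maps}}\Theta\prod_B\rho(B)\prod_{i=1}^np_{\beta_i}(b_i),$$

where $\Theta$ is averaged over the $\mathcal N$ connections. Let $\mathcal S_{\mathrm{long}}$ be the same sum over long block maps. Lemmas 5.1 and 5.2 give

$$\mathcal S_{\mathrm{long}}\le\frac{\widetilde Z}{\mathcal N\,D^\chi\,e^{E_N\sum\beta_i}}\le\mathcal S+o(1).\tag{12}$$

The block maps with scheme $\Gamma$ are obtained by decorating its vertices and edges, choosing base points in $\prod b_i$ ways, and dividing by $|\operatorname{Aut}\Gamma|$. A vertex of degree $v$ is either a region or a polygon with $v$ distinguished sides. So its decorations have total weight

$$1+\sum_m\binom{m-1}{v-1}\kappa_{m,N}\,w_N^m.$$

This is bounded, with uniformly exponential tails in $m$. For $v=3$, it converges to $\mu$ by Lemma 2.3. An edge with $k_e$ rungs is decorated by $k_e$ independent samples from the probability distribution $\rho$.

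Each rung has at least two endpoints, so equation (11) gives

$$\prod_{i=1}^nb_i\,p_{\beta_i}(b_i)\le C\exp\Big(-c\sum_ek_e/\sqrt\beta\Big).\tag{13}$$

Thus, a scheme with $j$ edges contributes $O(\beta^{j/2})$, and only trivalent schemes contribute at order $\beta^{3|\chi|/2}$.

For a trivalent scheme, put $k_e=\lfloor\sqrt\beta\,x_e/\nu\rfloor$ with $x_e>0$ fixed, and let $L_i$ be the perimeters for the lengths $x_e$. By the law of large numbers, the following limits hold in probability.

$$\frac{\tau_e}{\sqrt\beta}\to x_e\qquad\qquad\frac{b_i}{\sqrt\beta}\to\frac\mu\nu L_i$$

By Lemma 5.1, $\Theta\to\mathbf 1(\operatorname{girth}(x)>a)$ in probability for almost every $x$. Equation (11) and the identity $\sigma^2\nu^2/\mu^2=E$ give

$$b_i\,p_{\beta_i}(b_i)\to\frac{L_i\,e^{-L_i^2/2Et_i}}{\sqrt{2\pi Et_i}}.$$

The sum over the $k_e$ is a Riemann sum, dominated by inequality (13). Since there are $2|\chi|$ vertices and $3|\chi|$ edges, we obtain

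$$\frac{\mathcal S}{\beta^{3|\chi|/2}}\to\Big(\frac{\mu^2}{\nu^3}\Big)^{|\chi|}U_{g,n}(a;Et_1,\ldots,Et_n)=(q;q)_\infty^{3\chi}\,U_{g,n}(a;Et_1,\ldots,Et_n),$$

where the equality uses Lemma 2.3.

The sum $\mathcal S_{\mathrm{long}}$ has the same normalised limit. If $a<\infty$, this is because $\sqrt\beta\gg R^2$, and if $a=\infty$, it is because the limit is zero. Inequality (12) and the scaling and continuity of $U_{g,n}$ now give the theorem. ∎

*Proof of Theorem 1.1.* Since $\ell_N^2\asymp N\log^2N$, the hypothesis gives $\ell_N/\sqrt\beta\to0$. So we may replace $\ell_N$ by zero in Theorem 1.2. The two formulas follow from equations (4) and (3), respectively. ∎

*Proof of Theorem 1.3.* Here, $E\beta_i=2t_i(\ell_N/2\pi)^2$, so

$$U_{0,n}(\ell_N;E\beta_1,\ldots,E\beta_n)=\Big(\frac{\ell_N}{2\pi}\Big)^{3n-6}U_{0,n}(2\pi;2t_1,\ldots,2t_n).$$

Apply Theorem 2.2 and write the $i$th perimeter as $\sqrt{L_i^2+4\pi^2}$. This gives

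$$U_{0,n}(2\pi;2t_1,\ldots,2t_n)=2^{2-n}\int_{\mathbb R_+^n}V_{0,n}(L_1,\ldots,L_n)\prod_{i=1}^n\frac{e^{-(L_i^2+4\pi^2)/4t_i}}{\sqrt{4\pi t_i}}\,L_i\,\mathrm dL_i .$$

Substituting into Theorem 1.2 completes the proof. ∎

## A Table of examples

Every type with $\chi<0$ occurs. Let $P_g$ be the set $\mathbb F_3^{2g}\times\bigwedge^2\mathbb F_3^{2g}$ with the group law

$$(v,\omega)(v',\omega')=(v+v',\,\omega+\omega'+v\wedge v').$$

Its commutators are the elements $(0,2v\wedge v')$. So for non-degenerate $\omega$, the element $(0,\omega)$ is a product of $g$ commutators and no fewer. In $G=P_g\times\mathbb Z/n$, the elements $u_1=((0,\omega),1)$ and $u_2=\cdots=u_n=((0,0),1)$ then have type $(g,n)$.

The following table gives some smaller examples, with the integral that appears in Theorem 1.1. We write $s_i=E\beta_i$ and let $u\in S_3$ be a 3-cycle.

| $(g,n)$ | $G$ | $u_1,\ldots,u_n$ | $\mathcal N$ | $\int_{\overline{\mathcal M}_{g,n}}\prod(1-s_i\psi_i)^{-1}$ |
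|---|---|---|---|---|
| $(0,3)$ | $\mathbb Z/3$ | $1,1,1$ | $9$ | $1$ |
| $(0,n)$ | $\mathbb Z/n$ | $1,\ldots,1$ | $n^{n-1}$ | $(s_1+\cdots+s_n)^{n-3}$ |
| $(1,1)$ | $S_3$ | $u$ | $9$ | $\frac1{24}s_1$ |
| $(1,2)$ | $S_3\times\mathbb Z/2$ | $(u,1),(\mathrm{id},1)$ | $432$ | $\frac1{24}(s_1^2+s_1s_2+s_2^2)$ |
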